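# The hyperdefinable group from a single 4-amalgamation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of de Piro, Kim and Millar that, in a simple theory with model-4-CA, a group configuration yields a canonical hyperdefinable group. The proof uses 4-amalgamation in one place, and only over the base model.

&nbsp;

Hrushovski [H] proved that every group configuration in a stable theory comes from a type-definable group, which he built by composing germs of generic functions. Ben-Yaacov [B] developed germs in simple theories. There a composition of two germs has boundedly many values rather than one, and Ben-Yaacov, Tomašić and Wagner [BTW] obtained from this multivalued operation an almost hyperdefinable group. De Piro, Kim and Millar [DKM, Theorem 4.3] obtained a hyperdefinable group under the amalgamation hypothesis *model-4-CA*. Kim [K1] continued their construction and recovered the group action; see also [K2].

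The construction in [DKM] starts from a relation $R(fg;f'g')$, which says roughly that $g^{-1}f$ and $g'^{-1}f'$ agree at a generic point. There are two difficulties: the transitive closure $\tilde R$ must be type-definable, and composition must be well defined modulo $\tilde R$. In [DKM] each takes two higher amalgamations. One of the four is over a proper extension of the base model, which is the reason for assuming model-4-CA.

We construct the same group with less work, using two observations.

* A witness for $R(fg;f'g')$ is a square. Read along its other diagonal, it is a witness for the same kind of relation between $ff'$ and $gg'$. The canonical base of that diagonal completes a tetrahedron, and replacing one face shows that $fg$ and $f'g'$ have the same set of germs (Theorem 2.6). It follows that $\tilde R$ is just equality of sets of germs.
* Under the same change of diagonal, well-definedness of composition becomes transitivity of this equality. So the second difficulty reduces to the first.

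This removes three of the four amalgamations, the auxiliary relations and configuration of [DKM, 2.5], the induction on chains in [DKM, 3.2], and all of [DKM, 4.2]. It also weakens the hypothesis to 4-amalgamation over the base model. Our comparison is with [DKM], the only proof known to us; we have not compared the full texts of [K1] and [K2].

The relation $R$, the operation and the overall plan are due to [DKM]. Our Lemmas 2.3, 2.5, 3.3 and 4.1 correspond to steps there and are proved here in full. Taking a canonical base as a vertex of an amalgamation also occurs in the proof of [DKM, 4.2]. Identifying the several values of a composition goes back to the core equivalence of [BTW], and the change of diagonal is the familiar parallelogram law for torsors. As in [DKM], the last step is Wagner's group chunk theorem.

Throughout, $T$ is a complete simple theory, elements are hyperimaginaries of a monster model, and $\perp$ denotes nonforking independence. We call $e$ *boundedly closed* if $bdd(e)=dcl(e)$; models are boundedly closed. Besides the forking calculus we use three standard facts [HKP], [W].

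* *Independence theorem.* Let $e$ be boundedly closed, $A\perp_e B$, $a\equiv_e b$, $a\perp_e A$ and $b\perp_e B$. Then there is $d\perp_e AB$ with $d\equiv_{eA}a$ and $d\equiv_{eB}b$.
* *Canonical bases.* There is a least boundedly closed subset $D=bdd(D)$ of $bdd(B)$ with $a\perp_D B$. We denote this set by $cb(a/B)$. It is the bounded closure of the usual canonical base.
* *Type-definability of independence.* For a complete type $p$ over $\emptyset$, the condition "$x\models p$ and $x\perp y$" is type-definable.

## 1. Amalgamation over a model

**Definition 1.1.** Let $M$ be a model, and let $I$ be a family of finite sets closed under subsets. An *independent system* over $M$ consists of sets $A_w$ for $w\in I$, and commuting $M$-elementary maps $A_v\to A_w$ for $v\subseteq w$ (the identity if $v=w$). We require that for each $w$ the images in $A_w$ of the vertices $A_{\{i\}}$, $i\in w$, are $M$-independent, and that $A_w$ is their bounded closure over $M$.

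The theory has *4-amalgamation over $M$* if every independent system over $M$ indexed by the proper subsets of $\{1,2,3,4\}$ extends to one indexed by all subsets.

Model-4-CA [DKM, 1.9] asks for a completion, over every model, of every system on five vertices whose index family omits $\{1,2,3,4\}$. It implies 4-amalgamation over every model $M$: add $bdd(M)$ as a fifth vertex, with no further faces.

From now on, $T$ has 4-amalgamation over $M$, and the elements of $M$ are named. The hypothesis enters only through the next lemma, which replaces one face of a tetrahedron.

**Lemma 1.2.** *Let $f,g,k,c$ be independent and boundedly closed. Let $c_1\perp fg$, and let $\sigma,\tau$ be automorphisms with $\sigma(fc)=fc_1$ and $\tau(gc)=gc_1$. Then there are automorphisms $\alpha,\beta,\gamma$, fixing pointwise $bdd(fk)$, $bdd(gk)$, $bdd(fg)$ respectively, such that $\alpha(c)\perp fgk$ and*
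$$\alpha=\gamma\sigma\ \text{ on } bdd(fc),\qquad \beta=\gamma\tau\ \text{ on } bdd(gc),\qquad \alpha=\beta\ \text{ on } bdd(kc).$$

*Proof.* Take the system of bounded closures of proper subsets of $\{f,g,k,c\}$, with inclusions as maps. Replace the face $bdd(fgc)$ by $bdd(fgc_1)$, and map the edges $bdd(fg)$, $bdd(fc)$, $bdd(gc)$ into it by $id$, $\sigma$, $\tau$. These maps agree on shared vertices because $f,g,c$ are boundedly closed. So we still have an independent system.

Complete it, and move the completion so that the face $bdd(fgk)$ embeds by inclusion. Let $\alpha,\beta,\gamma$ be automorphisms extending the embeddings of $bdd(fkc)$, $bdd(gkc)$, $bdd(fgc_1)$. The three fixing conditions and the three displayed equations say that the embeddings agree on the six edges. Independence of the four vertices gives $\alpha(c)\perp fgk$. ∎

## 2. The group configuration and its germs

We first isolate the two forking computations that recur below.

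**Lemma 2.1.**

1. *Let $y,z$ be interbounded over $x$, with $y\perp x$ and $z\perp x$. If $x\in bdd(B)$, then $y\perp B$ iff $z\perp B$.*
2. *Let $x\perp B$, $y\in bdd(xB)$ and $D\subseteq bdd(B)$. Then $y\in bdd(xD)$ iff $cb(xy/B)\subseteq bdd(D)$. In that case $cb(xy/B)=cb(xy/D)$.*

*Proof.* (1) Both sides are equivalent to $yz\perp_x B$.

(2) As $x\perp_D B$, we have $xy\perp_D B$ iff $y\perp_{xD}B$. Since $y\in bdd(xB)$, this holds iff $y\in bdd(xD)$. The last assertion follows by transitivity. ∎

**Definition 2.2.** The *lines* of a tuple $C=(f_1,f_2,f_3,x_1,x_2,x_3)$ are $\{f_1,f_2,f_3\}$ and the triples $\{f_i,x_j,x_k\}$ with $\{i,j,k\}=\{1,2,3\}$. We call $C$ a *group configuration* over a base if, over that base, each member of a line is bounded over the other two, while all pairs and all triples other than lines are independent. A group configuration over $\emptyset$ is a *bounded quadrangle* if $bdd(f_i)=cb(x_jx_k/f_i)$ for each $i$.

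A group configuration over $e_0$ remains one over any model $M$ with $e_0\in dcl(M)$ and $C\perp_{e_0}M$. So we take our configuration to be over the named model.

**Lemma 2.3.** *Replacing each $f_i$ by $f_i'=cb(x_jx_k/f_i)$ turns a group configuration into a bounded quadrangle.*

*Proof.* Each $x_j$ is independent from $F=f_1f_2f_3$. By 2.1(2), $x_j$ and $x_k$ are interbounded over $f_i'$, and
$$f_i'=cb(x_jx_k/F)=cb(x_jx_k/f_i').$$
Passing through $x_i$ we get $x_k\in bdd(x_jf_k'f_j')$, so $f_i'\subseteq bdd(f_j'f_k')$ by 2.1(2) again. The independences persist because $f_i'\subseteq bdd(f_i)$. ∎

Fix the resulting bounded quadrangle $C$, and replace each entry by an enumeration of its bounded closure. Put $q=tp(f_2)$, and let $\Gamma$ be the set of independent pairs of realizations of $q$. Write
$$a\xrightarrow{f}c\qquad\text{for}\qquad fac\equiv f_2x_1x_3 .$$
(This is $c\in f(a)$ in [DKM].) For such an arrow, with $f\in bdd(B)$, Lemma 2.1 gives:

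* **(A)** $a\perp B$ iff $c\perp B$;
* **(B)** if $a\perp B$, $D\subseteq bdd(B)$ and $c\in bdd(aD)$, then $f\in bdd(D)$.

**Definition 2.4.** A *path* over $fg\in\Gamma$ is a diagram $a\xrightarrow{f}c\xleftarrow{g}b$ with $a\perp fg$. Its *germ* is the type $tp(ab/e)$ over the set $e=cb(ab/fg)$, and $e$ is the *base* of the germ. Let $S(fg)$ be the set of germs of paths over $fg$.

For $fg,f'g'\in\Gamma$, let $R(fg;f'g')$ hold if any three of $f,g,f',g'$ are independent and there is a *square*
$$\begin{array}{ccc} a & \xrightarrow{\ f\ } & c\\ {\scriptstyle f'}\big\downarrow\ \ & & \ \ \big\uparrow{\scriptstyle g}\\ c' & \xleftarrow{\ g'\ } & b\end{array}\qquad\text{with } a\perp fgf'g'.$$

The relation $R$ is symmetric and type-definable. By (A), each corner of a square is independent from $fgf'g'$. *The two paths from $a$ to $b$ in a square have the same germ*, since by 2.1(2) both have base $cb(ab/fgf'g')$.

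The tuple $C^*=(f_3,f_2,f_1,x_3,x_2,x_1)$ is also a bounded quadrangle. It has the same $q$ and $\Gamma$, and its arrows are those of $C$ reversed. Everything we prove for $S$ and $R$ therefore holds for the corresponding $S^*$ and $R^*$. Reading the square from $c$ to $c'$ gives
$$R(fg;f'g')\iff R^*(ff';gg').\tag{$*$}$$

The next lemma is essentially [DKM, 2.3], where the argument for independence is credited to Wagner.

**Lemma 2.5.** *Let $fg\in\Gamma$. Then $S(fg)\neq\emptyset$. If $e$ is the base of a germ in $S(fg)$, then $f,g$ are interbounded over $e$, and $e\perp f$, $e\perp g$.*

*Proof.* The independence theorem gives $c\perp fg$ with $fc\equiv gc\equiv f_2x_3$. By (A), there is a path through $c$.

Now let $a\xrightarrow{f}c\xleftarrow{g}b$ be any path, and let $e=cb(ab/fg)$. By 2.1(2), $a$ and $b$ are interbounded over $e$. So $c\in bdd(bef)$, and (B) gives $g\in bdd(ef)$. Symmetrically, $f\in bdd(eg)$.

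Extend the two arrows to copies $(h,f,k,a,d,c)$ and $(h',g,l,b,d',c)$ of $C$. Then
$$hd\equiv_c h'd',\qquad hd\perp_c fa,\qquad h'd'\perp_c gb,\qquad fa\perp_c gb .$$
By the independence theorem over $c$, we may choose the copies with $hd=h'd'$ and $h\perp_c fg$. Then $f,g,h,c$ are independent, so $a\perp fgh$. Since $k,l\in bdd(fgh)$, $d\in bdd(ak)$ and $b\in bdd(dl)$, Lemma 2.1(2) gives
$$e=cb(ab/fgh)\subseteq bdd(kl).$$
From $g\perp fh$ and 2.1(1) with $x=h$ we get $l\perp fh$, hence $l\perp fk$. Also $f\perp k$. Thus $f\perp kl$, and so $f\perp e$. Symmetrically, $g\perp e$. ∎

The following is the only step that uses 4-amalgamation.

**Theorem 2.6.** *If $R(fg;f'g')$, then $S(fg)=S(f'g')$.*

*Proof.* Take a square as in 2.4, and put $k=cb(cc'/fgf'g')$. The corners $c,c'$ are interbounded over $ff'$ and over $gg'$. By 2.1(2),
$$k=cb(cc'/ff')=cb(cc'/gg')\qquad\text{and}\qquad c'\in bdd(kc).$$
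So $k$ is the base of a germ in $S^*(ff')$ and in $S^*(gg')$. Lemma 2.5 for $C^*$ gives
$$k\perp f,\qquad f'\in bdd(fk),\qquad g'\in bdd(gk).$$
Since $g\perp ff'$ and $c\perp fgf'g'$, it follows that $f,g,k,c$ are independent.

Let $a_1\xrightarrow{f}c_1\xleftarrow{g}b_1$ be any path over $fg$, with germ $\pi$. Choose automorphisms with $\sigma(fac)=fa_1c_1$ and $\tau(gbc)=gb_1c_1$, and take $\alpha,\beta,\gamma$ from Lemma 1.2. As $a\in bdd(fc)$, $b\in bdd(gc)$ and $c'\in bdd(kc)$, we may put
$$a_2=\gamma(a_1)=\alpha(a),\qquad b_2=\gamma(b_1)=\beta(b),$$
$$c_2=\gamma(c_1)=\alpha(c),\qquad c_2'=\alpha(c')=\beta(c').$$
Now $\gamma$ fixes $fg$, $\alpha$ fixes $f'$, and $\beta$ fixes $g'$. Hence
$$a_2\xrightarrow{f}c_2\xleftarrow{g}b_2\qquad\text{and}\qquad a_2\xrightarrow{f'}c_2'\xleftarrow{g'}b_2 .$$
From $c_2\perp fgk$ we get $c_2\perp fgf'g'$, so these two paths form a square. The first has germ $\pi$, because $\gamma$ fixes $bdd(fg)$ pointwise. Therefore so does the second. Thus $S(fg)\subseteq S(f'g')$, and equality follows by symmetry. ∎

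## 3. Type-definability of $\tilde R$

Let $\tilde R$ be the transitive closure of $R$. The independence theorem supplies a converse to 2.6.

**Lemma 3.1.** *Let $fg,f'g'\in\Gamma$. If $S(fg)\cap S(f'g')\ne\emptyset$ and $f'\perp fg$, then $R(fg;f'g')$.*

*Proof.* Let $\pi$ be a common germ, with base $e\subseteq bdd(fg)\cap bdd(f'g')$. We have $f'\perp_e fg$, and $g'\in bdd(ef')$ by 2.5. So $fg\perp_e f'g'$. Each of $f,g,f',g'$ is independent from $e$ by 2.5, so any three of them are independent.

The endpoints of a path over $fg$ with germ $\pi$ realize a nonforking extension of $\pi$ to $efg$, and likewise for $f'g'$. By the independence theorem over $e$, these two extensions have a common realization $ab\perp_e fgf'g'$. Then $a$ and $b$ are joined by a path over $fg$ and by a path over $f'g'$. As $a\perp e$, we have $a\perp fgf'g'$, so the paths form a square. ∎

**Theorem 3.2.** *For $u,v\in\Gamma$ the following are equivalent.*

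1. $\tilde R(u;v)$.
2. $S(u)=S(v)$.
3. $S(u)\cap S(v)\neq\emptyset$.
4. *There is $w$ with $R(u;w)$ and $R(v;w)$.*

*In particular, $\tilde R$ is a type-definable equivalence relation on $\Gamma$.*

*Proof.* Theorem 2.6 gives (1)⇒(2), Lemma 2.5 gives (2)⇒(3), and (4)⇒(1) is clear. For (3)⇒(4), let $\pi$ be a common germ, with base $e$. Choose $w=f'g'\equiv_e u$ with $w\perp_e uv$. Then $\pi\in S(w)$ by invariance, and $f'\perp uv$ because $f'\perp e$. Apply 3.1 twice.

By (2), $\tilde R$ is an equivalence relation, and by (4) it is type-definable. ∎

Write $[fg]$ for the hyperimaginary $fg/\tilde R$.

**Lemma 3.3.** *For $fg\in\Gamma$, the class $[fg]$ is interbounded with the base $e$ of any germ $\pi\in S(fg)$. Hence $f$, $g$, $[fg]$ are pairwise independent, and each is bounded over the other two.*

*Proof.* An automorphism fixing $e$ pointwise fixes $\pi$, so it fixes $[fg]$ by 3.2(3). An automorphism fixing $[fg]$ permutes $S(fg)$ by 3.2(2), so it maps $e$ into the small set $bdd(fg)$. Thus $e$ and $[fg]$ are interbounded. The rest follows from 2.5. ∎

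In particular, 2.1(1) applies to $f,g,[fg]$ taken in any order.

## 4. The generic operation on $\Gamma/\tilde R$

We shall verify the hypotheses of the group chunk theorem.

**Fact** ([W, Theorem 4.7.1]). *In a simple theory, let $X$ be a hyperdefinable set, and let $\cdot$ be a type-definable function from the independent pairs of $X$ to $X$, both over $\emptyset$. Assume:*

* *(independence) if $s\perp t$, then $s\cdot t$ is independent from $s$ and from $t$;*
* *(associativity) if $r,s,t$ are independent, then $(r\cdot s)\cdot t=r\cdot(s\cdot t)$;*
* *(surjectivity) if $s\perp t$, there are $r,r'\in X$, each independent from $s$ and from $t$, with $s\cdot r=t=r'\cdot s$.*

*Then there are a hyperdefinable group $G$ and a hyperdefinable bijection from $X$ onto the generic elements of $G$ which generically takes $\cdot$ to the multiplication of $G$. The group is unique up to definable isomorphism.*

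Put $X=\Gamma/\tilde R$. A *chain* for $s_1,\dots,s_n\in X$ is an independent sequence $g_0,\dots,g_n$ of realizations of $q$ with $s_i=[g_{i-1}g_i]$.

**Lemma 4.1.**

1. *If $g_0,\dots,g_n$ is a chain for $s_1,\dots,s_n$, then $s_1,\dots,s_n,g_n$ are independent.*
2. *Every independent sequence $s_1,\dots,s_n$ in $X$ has a chain.*

*Proof.* (1) From $g_{i-1}\perp g_i\dots g_n$ and 2.1(1) we get $s_i\perp g_i\dots g_n$. Hence $s_i\perp s_{i+1}\dots s_ng_n$.

(2) The case $n=1$ is trivial. Let $g_0,\dots,g_n$ be a chain for $\bar s$, and let $t=[hh']$ be independent from $\bar s$. We have $g_n\equiv h$, $g_n\perp\bar s$ and $h\perp t$. By the independence theorem, after moving the chain over $\bar s$ and $hh'$ over $t$, we may assume $g_n=h$ and $h\perp\bar st$. Then $t\perp\bar sg_n$. By 3.3 the chain lies in $bdd(\bar sg_n)$, so $t\perp g_0\dots g_n$. Now 2.1(1) gives $h'\perp g_0\dots g_n$, and we take $g_{n+1}=h'$. ∎

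For independent $s,t\in X$, choose a chain $f,g,h$ for $s,t$ and put $s\cdot t=[fh]$. That is,
$$[fg]\cdot[gh]=[fh]\qquad\text{for independent } f,g,h\models q .$$

**Claim 1.** *The product does not depend on the chain.*

*Proof.* Let $f,g,h$ and $f',g',h'$ be chains for $s,t$. By comparing both with a third chain, independent from them over $st$, we may assume $f'g'h'\perp_{st}fgh$. By 4.1(1), $h'\perp st$, so $h'\perp fgh$. Applying 2.1(1) with $x=t$ and then with $x=s$ gives $g'\perp fgh$ and $f'\perp fgh$. By 3.2 and 3.1,
$$R(fg;f'g')\qquad\text{and}\qquad R(gh;g'h').$$
By $(*)$, these say $R^*(ff';gg')$ and $R^*(gg';hh')$. Theorem 2.6 for $C^*$ gives
$$S^*(ff')=S^*(gg')=S^*(hh').$$
Since $h\perp ff'$, Lemma 3.1 for $C^*$ gives $R^*(ff';hh')$. By $(*)$ this is $R(fh;f'h')$, so $[fh]=[f'h']$. ∎

**Claim 2.** *The product satisfies the hypotheses of the Fact.*

*Proof.* Its graph is the set of triples $([fg],[gh],[fh])$ with $f,g,h\models q$ independent, so it is type-definable.

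For such $f,g,h$, Lemma 2.1(1) gives $[fh]\perp fg$ and $[fh]\perp gh$. Together with 4.1(1), this shows that $[fg],[gh],[fh]$ are pairwise independent. This proves independence.

If $g_0,\dots,g_3$ is a chain for $r,s,t$, then $(r\cdot s)\cdot t$ and $r\cdot(s\cdot t)$ both equal $[g_0g_3]$. This proves associativity.

Exchanging $a$ and $b$ in a square shows that $R(fg;f'g')$ iff $R(gf;g'f')$. So $[fg]^{-1}:=[gf]$ is well defined and interdefinable with $[fg]$. Let $s\perp t$. A chain $g,f,h$ for $s^{-1},t$ has $s=[fg]$ and $t=[fh]$, so $s\cdot[gh]=t$. A chain $f,h,g$ for $t,s^{-1}$ has $t=[fh]$ and $s=[gh]$, so $[fg]\cdot s=t$. In each case the three classes are pairwise independent, as shown above. This proves surjectivity. ∎

We have arrived at [DKM, Theorem 4.3], under the weaker hypothesis.

**Theorem 4.2.** *Let $T$ be simple, and let a group configuration over $e_0$ be given. Let $M$ be a model independent from it over $e_0$, with $e_0\in dcl(M)$. Suppose that $T$ has 4-amalgamation over $M$, as is the case for every $M$ if $T$ has model-4-CA.*

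*Then, over $M$, the relation $\tilde R$ is a type-definable equivalence relation on $\Gamma$. There are a hyperdefinable group $G$ and a hyperdefinable bijection from $\Gamma/\tilde R$ onto the generic elements of $G$ which generically takes the operation $[fg]\cdot[gh]=[fh]$ to the multiplication of $G$. The group is canonical: it is unique up to definable isomorphism. It is unbounded if $x_1\notin bdd(M)$.*

*Proof.* Everything except the last sentence follows from 3.2, the two Claims and the Fact. For the last sentence, name $M$ and take $g\models q$ independent from $f_2$. If $G$ is bounded, then $[f_2g]\in bdd(\emptyset)$. By 3.3, $f_2\in bdd(g)$, so $f_2\in bdd(\emptyset)$. Then $x_1\in bdd(x_3)$, and $x_1\perp x_3$ gives $x_1\in bdd(\emptyset)$. ∎
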